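\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, booktabs, float}
\usepackage{algorithm, algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cis}{\texttt{cIS}}
\newcommand{\cisc}{\texttt{cISC}}
\newcommand{\descend}{\texttt{Descend}}
\newcommand{\sample}{\texttt{Sample}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Short Proofs of the Power of Conditional Sampling\\ on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an unknown $d$-uniform hypergraph on $n$ vertices, and let $1\le s\le d$. An $s$-colorful conditional sample is a uniformly random hyperedge among those that lie in the union of $s$ chosen disjoint vertex sets and meet all of them. Chanda, Das, Ghosh and Mishra showed that $O_{s,d}(\eps^{-4}\log^2 n\log\log n\log^2(1/\eps))$ such samples suffice to approximate the number of hyperedges within a factor $1\pm\eps$.

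We give a short proof of their theorem, with the better bound $O_{s,d}(\eps^{-2}\log^2 n)$. After a random coloring, the algorithm repeatedly cuts the vertex set into $d+1$ blocks, deletes a block missed by one sampled hyperedge, and measures the loss by a waiting time. The product of the normalized waiting times is an unbiased estimator. The analysis needs only the mean and variance of a geometric random variable and one application of Chebyshev's inequality.

We also give a short proof of their lower bound of $n^{\frac{d-s}{d-s+1}}$ queries for the decision oracle with $s<d$, without the polylogarithmic loss.
\end{abstract}

\section{Introduction}

Counting the edges of a graph or hypergraph that can be seen only through queries is a standard test of the strength of a query model \cite{BHRRS18,CLW20,DLM22,DLM24}. In the \emph{hyperedge estimation problem}, the input is a $d$-uniform hypergraph $G=(V,E)$ whose $n$ vertices are known and whose $m$ hyperedges are hidden. The task is to find a \emph{$(1\pm\eps)$-approximation} of $m$, that is, a number $\widehat m$ with $|\widehat m-m|\le\eps m$, using few queries.

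Chanda, Das, Ghosh and Mishra \cite{CDGM26b} recently proved that polylogarithmically many conditional samples suffice, with an exponent that does not depend on $d$. The purpose of this paper is to prove their theorem by a much simpler argument.

\subsection{Models and our results}

We use the two oracles of \cite{CDGM26b}. A query is a tuple $(V_1,\ldots,V_s)$ of pairwise disjoint subsets of $V$. Call a hyperedge \emph{colorful} for the query if it lies in $V_1\cup\cdots\cup V_s$ and has a vertex in every $V_i$. The \emph{$s$-colorful random certificate oracle} \cisc{} returns a uniformly random colorful hyperedge, using fresh randomness in each call, or $\bot$ if there is none. The \emph{$s$-colorful decision oracle} \cis{} answers ``yes'' if there is a colorful hyperedge and ``no'' otherwise.

Our main result implies Theorem~1 of \cite{CDGM26b}, which gives success probability $2/3$ with $O_{s,d}(\eps^{-4}\log^2 n\log\log n\log^2(1/\eps))$ expected queries for $\eps<1/3$.

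\begin{theorem}\label{thm:main}
Let $1\le s\le d$ and $\eps\in(0,1)$. There is a randomized algorithm that makes $O(3^s d^3\,\eps^{-2}\log^2 n)$ \cisc{} queries in expectation and returns a $(1\pm\eps)$-approximation of $m$ with probability at least $3/4$.
\end{theorem}

Theorem~2 of \cite{CDGM26b} shows that decision queries cannot replace random certificates when $s<d$. We give a short proof of this as well, and remove the polylogarithmic factor lost there.

\begin{theorem}\label{thm:lower}
Let $1\le s<d$ and fix $\eps\in(0,1)$. A randomized algorithm that returns a $(1\pm\eps)$-approximation of $m$ with probability at least $2/3$ from \cis{} queries alone has worst-case query complexity $\Omega_{d,\eps}\bigl(n^{\frac{d-s}{d-s+1}}\bigr)$.
\end{theorem}

\subsection{Comparison with prior work}

For graphs, the decision oracles with $s=1$ and $s=2$ were studied by Beame et al.\ \cite{BHRRS18}, and Chen, Levi and Waingarten \cite{CLW20} settled the case $s=1$ up to polylogarithmic factors. Dell, Lapinskas and Meeks \cite{DLM22,DLM24} treated $s=d$ and $s=1$ for hypergraphs. Random certificates were added in \cite{CDGM26a} for graphs and in \cite{CDGM26b} for all $s$ and $d$. Table~\ref{table:compare} lists the closest results. The bound of \cite{CDGM26a} depends on $m$ rather than $n$, so it remains better than ours on graphs with very few edges.

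\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Oracle & Setting & Query complexity & Reference\\
\midrule
\cisc & $d=2$, $s=1$ & $O(\eps^{-2}\log^2 m\log\log m)$ & \cite{CDGM26a}\\
\cisc & $1\le s\le d$ & $O_{s,d}(\eps^{-4}\log^2 n\log\log n\log^2(1/\eps))$ & \cite{CDGM26b}\\
\cisc & $1\le s\le d$ & $O_{s,d}(\eps^{-2}\log^2 n)$ & Theorem~\ref{thm:main}\\
\midrule
\cis & $1\le s<d$ & $\Omega_d(n^{(d-s)/(d-s+1)}/\mathrm{polylog}\,n)$ & \cite{CDGM26b}\\
\cis & $1\le s<d$ & $\Omega_d(n^{(d-s)/(d-s+1)})$ & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Bounds for hyperedge estimation. In the lower bounds, $\eps$ is a constant.}
\label{table:compare}
\end{table}

From the algorithm of \cite{CDGM26b} we keep the initial random coloring and the telescoping product over nested vertex sets. That algorithm chooses each set by generating many random candidates and testing which one retains a constant fraction of the hyperedges. It then needs a collision test to stop, a birthday estimator for the last set, moment bounds for the random number of rounds, and concentration and union bounds throughout. Our proof uses none of these steps.

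\subsection{Connections to related areas}

\paragraph{Sampling vs Counting:} Counting through a product of ratios estimated from samples goes back to Jerrum, Valiant and Vazirani \cite{JVV86}. Bounding the variance of the whole product, rather than the error of each factor, is due to Dyer and Frieze \cite{DF91}. Unbiased estimation along one random path in a tree is an idea of Knuth \cite{Knu75}, and the random coloring is in the spirit of color coding \cite{AYZ95}.

\paragraph{Conditional Sampling on Subcubes:} Ron and Tsur \cite{RT16} estimate the size of a hidden set using nested intervals or subcubes. Kumar, Meel and Pote \cite{KMP25} estimate the probability of a point of $\{0,1\}^n$ by a product of waiting times, a form of Haldane's inverse sampling \cite{Hal45}. Our second-moment calculation in Section~\ref{sec:partite} is the same as theirs. Cancelling a waiting time against the probability of the sampled branch is also familiar from the subcube setting. A subcube splits into two subcubes, whereas splitting a vertex set loses the hyperedges that cross the cut. Our observation is that these tools need only a \emph{cover} of the hyperedges by a few smaller vertex sets, and that the pigeonhole principle supplies one.

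\paragraph{Planted Instances:} Our lower bound hides a few vertices of large degree in a random background, as in \cite{CLW20,CDGM26b}; see also \cite{DLM24}. We change the background so that the colors carry no information. We handle adaptivity by a special case of Harris's inequality \cite{Har60}, which we prove directly.

\subsection{Notations}

We write $[n]=\{1,\ldots,n\}$ and assume $n\ge\max\{d,2\}$. A \emph{$d$-hypergraph} is a $d$-uniform hypergraph, and $m(H)$ is the number of hyperedges of $H$. Subscripts on $O$ and $\Omega$ list the parameters on which the hidden constant may depend. The number of independent trials up to and including the first success, when each succeeds with probability $p>0$, is \emph{geometric}. It has mean $1/p$ and variance $(1-p)/p^2$.

\subsection{Organization of the paper}

Section~\ref{sec:overview} explains the ideas. Sections~\ref{sec:partite} and~\ref{sec:full} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:lower}, which is independent of them, proves Theorem~\ref{thm:lower}. Section~\ref{sec:discussion} gives two consequences, and Section~\ref{sec:conclusion} concludes.

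\section{Technical Overview}\label{sec:overview}

\subsection{Upper Bounds}

\paragraph{One sample chooses the next set} Cut the current vertex set into $d+1$ nearly equal blocks. A sampled hyperedge has only $d$ vertices, so it misses a block, and we delete that block. Some hyperedge always survives. After $O(d\log n)$ rounds exactly $d$ vertices remain, so the final count is exactly one.

\paragraph{Why the choice need not be tested} Suppose a deletion retains a fraction $p$ of the hyperedges. The waiting time for a retained hyperedge is an unbiased estimator of $1/p$ whose relative variance is at most one, however small $p$ is. A poor choice therefore affects only the cost. It also does no harm to the expected cost, because a deletion with expected waiting time $1/p$ is chosen with probability at most $p$.

\paragraph{One average for all the randomness} Since the estimator is unbiased, we do not need an accurate answer for any single coloring. One average controls the noise of the coloring and of the sampling together, so the factor $\eps^{-2}$ is paid only once.

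\subsection{Lower Bounds}

Let $k=d-s+1$. Take a random $k$-hypergraph of density about $1/n$, and let the input consist of all $d$-sets that contain one of its hyperedges. A \cis{} query then only tests whether the union of its sets contains such a $k$-set. Large sets usually do, so the ``no'' answers cover only $O_d(n^{1/k})$ new vertices per query in expectation. Giving full degree to a constant number of random vertices multiplies the hyperedge count by a large constant. This is invisible unless a ``no'' answer covers one of them, which takes $\Omega_d(n^{1-1/k})$ queries.

\section{\texorpdfstring{Hyperedge Estimation of $s$-Partite $d$-Hypergraphs}{Hyperedge Estimation of s-Partite d-Hypergraphs}}\label{sec:partite}

Fix a partition $V_1,\ldots,V_s$ of $V$, with empty parts allowed. For $U\subseteq V$, let $\mu(U)$ be the number of hyperedges that lie in $U$ and meet every $V_i$. The query
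\[
\sample(U):=\cisc(V_1\cap U,\ldots,V_s\cap U)
\]
returns one of these hyperedges uniformly at random, or $\bot$ if $\mu(U)=0$. Put $r=\lceil(d+1)\ln n\rceil$.

\begin{algorithm}[H]
\caption{$\descend(V_1,\ldots,V_s)$}
\begin{algorithmic}[1]
\Require \cisc{} access to $G$ and a partition $V_1,\ldots,V_s$ of $V$.
\Ensure An unbiased estimate $Z$ of $\mu(V)$.
\State \textbf{if} $\sample(V)=\bot$ \textbf{then return} $0$
\State $U\gets V$; \ $Z\gets 1$
\While{$|U|>d$}
  \State Partition $U$, by a fixed rule, into blocks $B_0,\ldots,B_d$ whose sizes differ by at most one.
  \State $e\gets\sample(U)$; \ $W\gets U\setminus B_j$, where $B_j$ is the first block disjoint from $e$.\label{line:choose}
  \State Call $\sample(U)$ afresh until $r$ of the answers lie in $W$. Let $T$ be the number of calls.\label{line:wait}
  \State $Z\gets Z\cdot T/r$; \ $U\gets W$
\EndWhile
\State \Return $Z$
\end{algorithmic}
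\end{algorithm}

\begin{lemma}[Correctness of \descend]\label{lem:descend}
The output of \descend{} satisfies $\E[Z]=\mu(V)$ and $\E[Z^2]\le 3\mu(V)^2$. The expected number of queries is $O(d^3\log^2 n)$.
\end{lemma}

\begin{proof}
If $\mu(V)=0$, the algorithm returns $0$ after one query. Assume $\mu(V)\ge1$.

\medskip\noindent\textbf{Termination:} In Line~\ref{line:choose}, the $d$ vertices of $e$ miss one of the $d+1$ blocks, so $W$ is well defined. Since $e\subseteq W$, the property $\mu(U)\ge1$ is preserved. Every block has at least $\lfloor |U|/(d+1)\rfloor\ge(|U|-d)/(d+1)$ vertices, so each round multiplies the integer $|U|-d$ by at most $1-1/(d+1)$. As
\[
(n-d)\Bigl(1-\frac1{d+1}\Bigr)^r<n\exp\Bigl(-\frac r{d+1}\Bigr)\le1,
\]
the loop stops after $\ell\le r$ rounds. Let $V=U_0\supset U_1\supset\cdots\supset U_\ell$ be the successive values of $U$. The last set has at most $d$ vertices and $\mu(U_\ell)\ge1$, so $\mu(U_\ell)=1$.

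\medskip\noindent\textbf{Correctness:} Condition on the sequence $U_0,\ldots,U_\ell$, and put $p_i=\mu(U_i)/\mu(U_{i-1})$. Then $\prod_{i=1}^\ell 1/p_i=\mu(V)$. The calls in Line~\ref{line:wait} have no influence on the sequence. Hence the waiting times $T_1,\ldots,T_\ell$ are conditionally independent, and $T_i$ is a sum of $r$ independent geometric variables with parameter $p_i$. Under this conditioning,
\[
\E\Bigl[\frac{T_i}r\Bigr]=\frac1{p_i},
\qquad
\E\Bigl[\Bigl(\frac{T_i}r\Bigr)^2\Bigr]=\frac1{p_i^2}+\frac{1-p_i}{r\,p_i^2}\le\Bigl(1+\frac1r\Bigr)\frac1{p_i^2}.
\]
Multiplying over $i$, the output $Z=\prod_{i=1}^{\ell}(T_i/r)$ has conditional mean $\mu(V)$ and conditional second moment at most $(1+1/r)^r\mu(V)^2\le3\mu(V)^2$. This holds for every sequence, and therefore unconditionally.

\medskip\noindent\textbf{Query Complexity:} Consider a round that starts from a given set $U$, and put $a_j=\mu(U\setminus B_j)/\mu(U)$. Block $B_j$ is deleted only if $e\subseteq U\setminus B_j$, so it is deleted with probability at most $a_j$. In that case $T$ has mean $r/a_j$. Thus
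\[
\E[T\mid U]\le\sum_{j:\,a_j>0}a_j\cdot\frac r{a_j}\le(d+1)r.
\]
There are at most $r$ rounds, so the expected number of queries is at most $1+r\bigl(1+(d+1)r\bigr)=O(d^3\log^2 n)$.
\end{proof}

\section{\texorpdfstring{Hyperedge Estimation of $d$-Hypergraphs}{Hyperedge Estimation of d-Hypergraphs}}\label{sec:full}

Let $\gamma$ be the probability that a uniformly random map $[d]\to[s]$ is onto. This is a known constant. The map is onto whenever its first $s$ values are distinct, so $\gamma\ge s!/s^s\ge3^{-s}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{trial} places each vertex independently and uniformly in one of $V_1,\ldots,V_s$ and computes $Z=\descend(V_1,\ldots,V_s)$. The algorithm runs $t=\lceil12/(\gamma\eps^2)\rceil$ independent trials and returns
\[
\widehat m=\frac{Z_1+\cdots+Z_t}{\gamma t}.
\]

\noindent\textbf{Correctness:} If $m=0$, then $\widehat m=0$, so assume $m\ge1$. In a trial, each hyperedge meets all $s$ parts with probability $\gamma$. Hence $\E[\mu(V)]=\gamma m$, and always $\mu(V)\le m$. Applying Lemma~\ref{lem:descend} to each partition gives
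\[
\E[Z]=\gamma m,\qquad \E[Z^2]\le3\,\E[\mu(V)^2]\le3\gamma m^2.
\]
So $\E[\widehat m]=m$ and $\Var(\widehat m)\le3m^2/(\gamma t)\le\eps^2m^2/4$. By Chebyshev's inequality, $\Pr[\,|\widehat m-m|>\eps m\,]\le1/4$.

\medskip\noindent\textbf{Query Complexity:} By Lemma~\ref{lem:descend}, the expected number of queries is $t\cdot O(d^3\log^2n)=O(3^sd^3\eps^{-2}\log^2n)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section, $1\le s<d$, $k=d-s+1$ and $\alpha=1-1/k=\frac{d-s}{d-s+1}$. We prove a bound that depends on the number of hyperedges. With $\lambda=2$, it is the main lower bound of \cite[Section~5]{CDGM26b} without logarithmic factors. As in that paper, the sets in a query may even overlap.

\begin{theorem}\label{thm:param}
Let $\lambda\ge2$ and $1\le M\le\binom nd/\lambda$. A randomized algorithm that uses \cis{} queries to distinguish $m\le M$ from $m\ge\lambda M$ with probability at least $2/3$ has worst-case query complexity
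\[
\Omega_{d,\lambda}\Bigl(\min\bigl\{M^{1/(d-1)},\ n^d/M\bigr\}^{\alpha}\Bigr).
\]
\end{theorem}

To deduce Theorem~\ref{thm:lower}, take $\lambda=3/(1-\eps)$ and $M=n^{d-1}$, with $n$ large. A $(1\pm\eps)$-approximation is below $2M$ in the first case and at least $3M$ in the second, and the minimum above equals $n$.

The \emph{support} of a query $(V_1,\ldots,V_s)$ is $X=V_1\cup\cdots\cup V_s$. Call the query \emph{trivial} if $|X|<d$ or some $V_i$ is empty. Trivial queries are always answered ``no'' and can be skipped. For a $k$-hypergraph $H$, let $H^\uparrow$ be the $d$-hypergraph on the same vertices that consists of all $d$-sets containing a hyperedge of $H$.

\begin{lemma}[Colors do not matter]\label{lem:up}
A nontrivial \cis{} query to $H^\uparrow$ is answered ``yes'' if and only if its support $X$ contains a hyperedge of $H$.
\end{lemma}

\begin{proof}
A hyperedge of $H$ inside $X$ meets some $V_i$. Add to it one vertex from each of the at most $s-1$ sets that it misses. The result has at most $k+s-1=d$ vertices, and extending it to a $d$-subset of $X$ gives a colorful hyperedge of $H^\uparrow$. The converse is immediate from the definition of $H^\uparrow$.
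\end{proof}

\begin{lemma}[Negative answers cover few vertices]\label{lem:cover}
Let $H$ contain each $k$-set of vertices independently with probability $p\in(0,1)$. Suppose a deterministic algorithm makes at most $q$ queries to $H^\uparrow$, all nontrivial, and let $K$ be the union of the supports of those answered ``no''. Then $\E|K|\le q\,kp^{-1/k}$.
\end{lemma}

\begin{proof}
Fix a possible history of queries and answers after which the algorithm makes another query. Let $Y$ be the set of vertices in the new support that lie in no earlier support answered ``no''. Let $\mathcal E$ be the event that $H$ produces this history, and $\mathcal F$ the event that $Y$ contains no hyperedge of $H$.

Deleting from $H$ all hyperedges inside $Y$ gives a hypergraph $H'$ distributed as $H$ conditioned on $\mathcal F$. If $H'$ produces the history, then by Lemma~\ref{lem:up} so does $H$: restoring hyperedges preserves each ``yes'', and each ``no'' concerns a support disjoint from $Y$. Hence $\Pr[\mathcal E\mid\mathcal F]\le\Pr[\mathcal E]$, and Bayes' rule gives
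\[
\Pr[\mathcal F\mid\mathcal E]\le\Pr[\mathcal F]\le\exp\Bigl(-p\tbinom{|Y|}k\Bigr).
\]
The new query adds $|Y|$ vertices to $K$ if it is answered ``no'', which requires $\mathcal F$, and otherwise adds none. Write $|Y|=x\cdot kp^{-1/k}$. If $x\le1$, the increase is at most $kp^{-1/k}$. If $x>1$, then $|Y|\ge k$ and $p\binom{|Y|}k\ge p(|Y|/k)^k=x^k\ge x$. The expected increase given $\mathcal E$ is then at most $x\exp(-x)\,kp^{-1/k}\le kp^{-1/k}$. Summing over the queries proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Hidden constants in this proof depend on $d$ and $\lambda$. Put
\[
N=\min\bigl\{n,\ \lceil\lambda dM^{1/(d-1)}\rceil\bigr\},\qquad \rho=M\Big/\binom Nd.
\]
We have $\lambda\rho\le1$, by hypothesis if $N=n$ and by $\binom Nd\ge(N/d)^d$ otherwise. Also $N^{d-1}=O(M)$, so $1/N=O(M/N^d)=O(\rho)$. All vertices outside $[N]$ will be isolated. We may therefore intersect every queried set with $[N]$ and then skip the trivial queries.

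\medskip\noindent\textbf{The two inputs:} Let $H$ be the random $k$-hypergraph of Lemma~\ref{lem:cover} on $[N]$, with $p=\rho/(10\cdot2^d)$, and let $G_0=H^\uparrow$. Then $\E[m(G_0)]\le\binom Nd\binom dk p\le M/10$. By Markov's inequality, $m(G_0)\le M$ with probability at least $9/10$.

Independently, choose a uniformly random set $B\subseteq[N]$ of size $b=\lceil\lambda\rho N\rceil\le N$. Form $G_1$ by adding to $G_0$ all $d$-subsets of $[N]$ that meet $B$. A random vertex of a random $d$-set lies in $B$ with probability $b/N$, so at least this fraction of the $d$-sets meet $B$. Thus $m(G_1)\ge\lambda\rho\binom Nd=\lambda M$.

\medskip\noindent\textbf{Coupling the runs:} Suppose the algorithm makes at most $q$ queries, and run it on $G_0$ and $G_1$ with the same coins. It reports ``$m\le M$'' with probability at least $\frac9{10}\cdot\frac23=\frac35$ on $G_0$ and at most $\frac13$ on $G_1$. So the runs differ with probability at least $4/15$.

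Define $K$ as in Lemma~\ref{lem:cover} from the run on $G_0$. If $B\cap K=\emptyset$, the runs coincide: each ``yes'' persists because $G_1\supseteq G_0$, and each ``no'' persists because its support contains no added hyperedge. Since $B$ is independent of $K$, applying Lemma~\ref{lem:cover} for each value of the coins gives
\[
\frac4{15}\le\Pr[B\cap K\ne\emptyset]\le\frac bN\,\E|K|\le\Bigl(\lambda\rho+\frac1N\Bigr)\,q\,kp^{-1/k}=O(q\rho^{\alpha}).
\]
Hence $q=\Omega(\rho^{-\alpha})$. Finally, $1/\rho\ge(N/d)^d/M\ge\min\{M^{1/(d-1)},\,n^d/(d^dM)\}$.
\end{proof}

\section{Discussion and Applications}\label{sec:discussion}

The bound of Theorem~\ref{thm:main} can be made to hold on every execution. Abort the algorithm, returning $0$, once it exceeds twelve times the bound on its expected number of queries. By Markov's inequality, it now fails with probability at most $\frac14+\frac1{12}=\frac13$. Taking the median of independent runs gives the following.

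\begin{corollary}
For $1\le s\le d$, $\eps\in(0,1)$ and $\delta\in(0,1/2)$, a $(1\pm\eps)$-approximation of $m$ can be found with probability at least $1-\delta$ using $O_{s,d}(\eps^{-2}\log^2n\log(1/\delta))$ \cisc{} queries in the worst case.
\end{corollary}

Lemma~\ref{lem:up} also transfers lower bounds from $s=1$ to every $s<d$. For this we quote one result, which is not used elsewhere in the paper. By \cite[Theorem~1]{DLM24} with unit query costs, for $k\ge2$, estimating the number of hyperedges of an $h$-vertex $k$-hypergraph with relative error below $1/2$ and failure probability at most $1/10$ requires $\Omega_k(h^{\lfloor k^2/4\rfloor/k})$ queries to the $1$-colorful decision oracle.

\begin{corollary}\label{cor:stronger}
Let $1\le s<d$, $k=d-s+1$ and $\eps\le1/3$. The bound in Theorem~\ref{thm:lower} can be replaced by $\Omega_d(n^{\lfloor k^2/4\rfloor/k})$, which is larger when $k\ge4$.
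\end{corollary}

\begin{proof}
Given a $k$-hypergraph $H$ on $h=\lfloor n/(10s)\rfloor$ vertices, add $n-h$ isolated vertices to it. Extending each hyperedge by $s-1$ of the new vertices gives distinct $d$-sets. Moreover, a random $(s-1)$-set meets the original vertices with probability at most $(s-1)h/n\le1/10$. Therefore
\[
\frac9{10}\binom n{s-1}m(H)\le\binom{n-h}{s-1}m(H)\le m(H^\uparrow)\le\binom n{s-1}m(H).
\]
So a $(1\pm\frac13)$-approximation of $m(H^\uparrow)$, divided by $\binom n{s-1}$, lies between $\frac35m(H)$ and $\frac43m(H)$. By Lemma~\ref{lem:up}, each $s$-colorful query to $H^\uparrow$ can be answered with at most one $1$-colorful query to $H$. The median of a constant number of runs fails with probability at most $1/10$, so the quoted bound applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Hyperedge estimation with colorful conditional samples reduces to one unbiased estimator, whose relative variance is bounded independently of $n$ and whose expected cost is $O_d(\log^2n)$. One logarithm is the number of rounds, and the other is the number of samples per round that keeps the variance of the product bounded. We do not know whether $o(\log^2n)$ queries suffice for constant $\eps$, or whether the exponent in Corollary~\ref{cor:stronger} is optimal for $1<s<d$.

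\end{document}
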